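\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pat}{\mathbf{m}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{The Erd\H{o}s--Gy\'arf\'as--{\L}uczak problem in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take $n$ disjoint sets of size $k$ and place one hyperedge across every $r$ of them. In 1994, Erd\H{o}s, Gy\'arf\'as and {\L}uczak asked for the largest $n$ for which an independent transversal must exist. Glock and Sudakov settled the case $r=2$, but for every $r\ge3$ the order of magnitude has remained open.

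We show that the answer is $(r/\eul+\Theta(\log r))k^{r/(r-1)}$ for large $k$. More generally, if every $r$ parts span a matching of $s$ edges, then the answer is $(r/\eul+\Theta(\log r))(k^r/s)^{1/(r-1)}$ for all $1\le s\le k$. This proves a conjecture of Glock and Sudakov, with a constant that is asymptotically exact in~$r$.

The lower bound comes from an extension to hypergraphs of the average degree theorem of Glock--Sudakov and Kang--Kelly. This extension also improves the Erd\H{o}s--Lov\'asz bound for colouring $r$-uniform hypergraphs of large maximum degree. Finally, we locate the threshold for the random version of the problem.
\end{abstract}

\section{Introduction}

Let $H$ be a hypergraph whose vertices are divided into parts $V_1,\dots,V_n$. An \emph{independent transversal} is a set which has one vertex in each part and contains no edge. Edges with two vertices in the same part are irrelevant here, so we assume that there are none, and call $H$ \emph{partite}. We write $r$-graph for $r$-uniform hypergraph, and $\bar d(V_i)$ for the average degree of the vertices in~$V_i$.

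For graphs, the degree conditions that force an independent transversal are well understood. Haxell~\cite{Hax} proved that parts of size twice the maximum degree suffice. Loh and Sudakov~\cite{LS} showed that the factor $2$ drops to $1+o(1)$ if no vertex has many neighbours in a single part. Much less is known for hypergraphs. Glock and Sudakov~\cite{GS} closed their paper on the graph case with three problems: to find a hypergraph version of their main theorem, to determine the order of magnitude in the Erd\H{o}s--Gy\'arf\'as--{\L}uczak problem, and to find the threshold in its random version. We answer all three.

\subsection{Locally sparse hypergraphs}

The following strengthening of the Loh--Sudakov theorem was found independently by two groups.

\begin{theorem}[Glock--Sudakov~\cite{GS}, Kang--Kelly~\cite{KK}]\label{thm:GS}
For every $\eps>0$ there is $\gamma>0$ such that a partite graph has an independent transversal whenever all parts satisfy $\bar d(V_i)\le D$ and $|V_i|\ge(1+\eps)D$, and no vertex has more than $\gamma D$ neighbours in one part.
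\end{theorem}

For $r$-graphs with parts of size $k$, Wanless and Wood~\cite{WW} showed that $\bar d(V_i)\le \frac{(r-1)^{r-1}}{r^r}k^{r-1}$ suffices. The coefficient is roughly $1/(\eul r)$, as given by the Lov\'asz Local Lemma. Without a sparsity assumption it is best possible, by a construction of Groenland, Kaiser, Treffers and Wales~\cite{GKTW}; see also Song and Wang~\cite{SW}. We show that local sparsity gains a factor of order~$r$. Put
\[
\kappa_r:=\Gamma\Big(\frac r{r-1}\Big)=\int_0^\infty \eul^{-t^{r-1}}\,dt\le 1 .
\]

\begin{theorem}\label{thm:avg}
For all $r\ge2$ and $\eps>0$ there is $\gamma>0$ with the following property. Let $D>0$, and let $H$ be a partite $r$-graph in which every part satisfies
\[
\bar d(V_i)\le D\qquad\text{and}\qquad |V_i|\ge(1+\eps)D^{1/(r-1)}/\kappa_r .
\]
Suppose that, for every $i$ and every non-empty set $S$ disjoint from $V_i$, at most $\gamma D^{(r-|S|)/(r-1)}$ edges contain $S$ and meet $V_i$. Then $H$ has an independent transversal.
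\end{theorem}

The case $r=2$ is exactly Theorem~\ref{thm:GS}, which our proof does not use. In general, parts of size $k$ may have average degree $(\kappa_r^{r-1}-o(1))k^{r-1}$, and $\kappa_r^{r-1}>0.56$ for all $r$. For $r=3$ the coefficient rises from $4/27$ to $\pi/4$. The constant $\kappa_r$ is the one in the Caro--Tuza bound~\cite{CT} on the independence number.

In the application to list colouring, no sparsity assumption is needed. Given lists $L_v$ on the vertices of an $r$-graph, let $d_c(v)$ count the edges at $v$ all of whose vertices have $c$ in their list.

\begin{theorem}\label{thm:col}
Let $r\ge2$ and $\eps>0$, and let $D$ be sufficiently large. Suppose that each vertex $v$ of an $r$-graph has a list with $|L_v|\ge(1+\eps)D^{1/(r-1)}/\kappa_r$ and $\frac1{|L_v|}\sum_{c\in L_v}d_c(v)\le D$. Then the vertices can be coloured from their lists with no monochromatic edge.
\end{theorem}

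In particular, $r$-graphs of maximum degree $\Delta$ have list chromatic number at most $(1+o(1))\Delta^{1/(r-1)}/\kappa_r$. The Local Lemma argument of Erd\H{o}s and Lov\'asz~\cite{EL} gives about $(\eul r\Delta)^{1/(r-1)}$, which was improved to $\lceil\frac{r-1}{r-2}((r-2)\Delta)^{1/(r-1)}\rceil$ for $r\ge3$ in~\cite{WW}. For $r=3$, we replace $2\sqrt\Delta$ by $1.13\sqrt\Delta$.

\subsection{The extremal problem}

An \emph{$(n,k,r,s)$-graph} is a partite $r$-graph with $n$ parts of size $k$ in which every $r$ parts span a matching of exactly $s$ edges. Let $f(k,r,s)$ be the largest $n$ for which all $(n,k,r,s)$-graphs have an independent transversal. This function was introduced by Erd\H{o}s, Gy\'arf\'as and {\L}uczak~\cite{EGL} for $s=1$, by Yuster~\cite{Yus} for $r=2$, and in general in~\cite{GS}. The Local Lemma and the first moment method give
\[
\Omega_r\big((k^r/s)^{1/(r-1)}\big)\le f(k,r,s)\le O_r\big((k^r\log k/s)^{1/(r-1)}\big).
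\]
Glock and Sudakov proved that $f(k,2,s)=(1+o(1))k^2/s$. They removed the logarithm for $s\ge(r-1)!$ by using norm graphs, and obtained the upper bound $(r-1+o(1))(k^r/s)^{1/(r-1)}$ for $s\gg\log k$. Their method cannot reach $s<r-1$, and so it misses the original problem for every $r\ge3$. They proposed the following.

\begin{conj}[Glock--Sudakov~\cite{GS}]\label{conj}
$f(k,r,s)=\Theta_r\big((k^r/s)^{1/(r-1)}\big)$ for all $1\le s\le k$.
\end{conj}

They also raised the question of what the implicit constant should be. Our main result proves the conjecture and determines the constant asymptotically in $r$, together with the order of its second term.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $r\ge2$, all sufficiently large $k$ and all $1\le s\le k$,
\[
\kappa_r\big((r-1)!\big)^{1/(r-1)}-o_k(1)\;\le\;\frac{f(k,r,s)}{(k^r/s)^{1/(r-1)}}\;\le\;\frac r\eul+C\log r .
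\]
\end{theorem}

By Stirling's formula, the constant on the left is $r/\eul+(\log r)/(2\eul)+O(1)$. Both sides are therefore $r/\eul+\Theta(\log r)$. The upper bound is proved in Section~\ref{sec:upper}, and the lower bound follows quickly from Theorem~\ref{thm:avg}.

\begin{proof}[Proof of the lower bound]
Fix $\eps\in(0,1)$ and consider an $(n,k,r,s)$-graph with $n\le(1-\eps)\kappa_r((r-1)!\,k^r/s)^{1/(r-1)}$. Its parts have average degree $\binom{n-1}{r-1}s/k\le D:=((1-\eps)\kappa_rk)^{r-1}$. Let $1\le j\le r-1$. By the matching condition, a $j$-set disjoint from $V_i$ lies in at most $n^{r-j-1}=O(k^{r-j-j/(r-1)})=o(k^{r-j})$ edges that meet $V_i$. Hence Theorem~\ref{thm:avg} applies for large~$k$.
\end{proof}

For a typical $(n,k,r,s)$-graph, in contrast, the first moment bound is the truth. This was open even for $r=2$ and $s=1$.

\begin{theorem}\label{thm:random}
Fix $r\ge2$ and $\eps\in(0,1)$. Let $k\to\infty$, let $1\le s\le k$, and put $n^*:=(r!\,k^r\log k/s)^{1/(r-1)}$. A uniformly random $(n,k,r,s)$-graph has an independent transversal with probability $1-o(1)$ if $n\le(1-\eps)n^*$, and with probability $o(1)$ if $n\ge(1+\eps)n^*$.
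\end{theorem}

\section{Probabilistic tools}

Besides Chernoff's bound, we need two tools. All logarithms are natural.

\begin{theorem}[Lov\'asz Local Lemma, see~\cite{MR}]
Consider finitely many events with a dependency graph. Suppose that, for each event, its probability and those of its neighbours sum to at most $1/8$. Then with positive probability no event occurs.
\end{theorem}

For a vector $x$ indexed by a finite set $Y$ and for $R\subseteq Y$, write $x^R:=\prod_{u\in R}x_u$, and let $\partial_R$ denote differentiation in each variable of $R$. We identify a number with the corresponding constant vector. A random set $X\subseteq Y$ is \emph{dominated by} a non-negative vector $p$ if $\PP[R\subseteq X]\le p^R$ for all $R$. The next lemma is a standard moment estimate in the spirit of~\cite{JOR,KV}. We include its proof because our sets $X$ do not come from product measures.

\begin{lemma}\label{lem:mom}
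Let $\eta>0$ be sufficiently small in terms of $r$ and $K$, and let $X$ be dominated by~$p$. Let $F$ be a multilinear polynomial of degree at most $r$ with non-negative coefficients. Suppose that $F(p)\le K$ and that $\partial_RF(p)\le\eta$ for all $R\ne\emptyset$. Then
\[
\PP\big[F(\one_X)>F(p)+\eta^{1/(5r)}\big]\le\exp\big(-\eta^{-1/(5r)}\big).
\]
\end{lemma}

\begin{proof}
Write $F(x)=\sum_Sa_Sx^S$ and let $L:=\lfloor\eta^{-1/(2r)}\rfloor$. For every set $Q$ of size at most $rL$, grouping the sets $S$ according to $R=S\cap Q$ gives
\[
\sum_Sa_Sp^{S\sm Q}\le\sum_{R\subseteq Q,\,|R|\le r}\partial_RF(p)\le F(p)+(rL)^r\eta\le F(p)+r^r\sqrt\eta=:\mu .
\]
Applying this $L$ times, we get $\EE[F(\one_X)^L]\le\sum a_{S_1}\cdots a_{S_L}\,p^{S_1\cup\dots\cup S_L}\le\mu^L$. With $\theta:=\eta^{1/(4r)}$, Markov's inequality yields $\PP[F(\one_X)>(1+\theta)\mu]\le(1+\theta)^{-L}$. This implies the lemma for small~$\eta$.
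\end{proof}

\section{Proof of Theorem~\ref{thm:avg}}

The proofs for graphs track the ratio of part size to degree through a nibble. In a hypergraph, choosing vertices creates shorter edges of every size, and we avoid tracking them. Our guide is instead the random ordering proof of the Caro--Tuza bound.

Suppose that the parts have size $k$ and average degree $ck^{r-1}$, and imagine that every vertex is selected independently at rate $1/k$. By the inequalities of Harris and Jensen, we expect a proportion of at least about $g(t)=\exp(-ct^{r-1})$ of each part to remain available at time $t$. To imitate this process with one vertex per part, we let each part act at a random time with density $g$, and pick a random available vertex. Each vertex is then selected at rate at most $g(t)\cdot\frac1{g(t)k}=\frac1k$. There is enough time for all parts to act provided that $\int_0^\infty g>1$, which is the condition in the theorem.

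\subsection{Reductions}

It is convenient to allow edges of different sizes. A \emph{$k$-system} is a partite hypergraph with parts of size $k$ and edges of sizes between $2$ and $r$. For a set $S$ of vertices and a part $V_i$ disjoint from it, put
\[
w(S):=\sum_{e\supseteq S}k^{-|e\sm S|},\qquad w(S,i):=\sum_{e\supseteq S,\ e\cap V_i\ne\emptyset}k^{-|e\sm S|}=\frac1k\sum_{v\in V_i}w(S\cup\{v\}).
\]
The system is \emph{$\gamma$-sparse} if $w(S,i)\le\gamma$ whenever $S\ne\emptyset$. For $c=(c_2,\dots,c_r)$, it is \emph{$c$-bounded} if every part meets at most $c_jk^j$ edges of size $j$, for each $j$. Two parts are \emph{adjacent} if some edge meets both. In a $c$-bounded system, each part is adjacent to $O(k^r)$ others. We prove the following more general result.

\begin{theorem}\label{thm:general}
Let $c_2,\dots,c_r\ge0$ and $P(t):=\sum_{j=2}^rc_jt^{j-1}$, and suppose that $\int_0^\infty\eul^{-P(t)}\,dt>1$. Then there is $\gamma>0$ such that, for all $k$, every $c$-bounded $\gamma$-sparse $k$-system has an independent transversal.
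\end{theorem}

To deduce Theorem~\ref{thm:avg}, keep the $k:=\lceil(1+\eps)D^{1/(r-1)}/\kappa_r\rceil$ vertices of smallest degree in each part. The resulting $k$-system is $\gamma$-sparse, because $D\le k^{r-1}$. It is $c$-bounded with $c_r=(\kappa_r/(1+\eps))^{r-1}$ and all other $c_j$ equal to zero, and for this $c$ the integral equals $1+\eps$.

By monotone convergence, the hypothesis on $c$ survives a sufficiently small increase of all the~$c_j$. We use this slack first to remove large codegrees, by a device from~\cite{CM}.

\begin{prop}\label{prop:contract}
Let $H$ be a $c$-bounded $k$-system with $k\ge4$ and $\sum_jc_j\le K$. There is a $(c+2K/\sqrt k)$-bounded $k$-system $H'$ on the same parts such that:
\begin{itemize}
\item each edge of $H$ contains an edge of $H'$, and each edge of $H'$ is contained in an edge of $H$;
\item $w_{H'}(S)\le\sqrt k$ whenever $|S|\ge2$;
\item $w_{H'}(S,i)\le w_H(S,i)$ for all $S$ and $i$, including $S=\emptyset$.
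\end{itemize}
\end{prop}

\begin{proof}
Give an edge $e$ the weight $k^{-|e|}$. While some set $Q$ with $|Q|\ge2$ has $w(Q)>\sqrt k$, replace all edges containing $Q$ by the single edge $Q$. This lowers the number of edges, so the procedure ends.

The removed edges weigh more than $\sqrt k$ times as much as $Q$ in total. If $Q$ contributes to $w(S,i)$, then all of them did. Hence no $w(S,i)$ increases, and if $Q$ meets $V_i$, then $w(\emptyset,i)$ drops by at least $\sqrt k-1$ times the weight of $Q$. Initially $w(\emptyset,i)\le K$. So the new edges meeting $V_i$ have total weight at most $K/(\sqrt k-1)\le2K/\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:col}, assuming Theorem~\ref{thm:general}]
Form the partite $r$-graph with parts $\{v\}\times L_v$, and with an edge $e\times\{a\}$ for each edge $e$ and each colour $a$ common to the lists on $e$. Its independent transversals are the desired colourings. Cut the parts down to size $k$ as above and apply Proposition~\ref{prop:contract}. All edges are still monochromatic. So for $S\neq\emptyset$, at most one vertex $u$ of a part disjoint from $S$ has $w(S\cup\{u\})>0$. The system is therefore $k^{-1/2}$-sparse, and Theorem~\ref{thm:general} applies when $D$ is large.
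\end{proof}

Next we shrink the parts until $\gamma$ is polynomially small in $k$. Repeated sampling was used for a similar purpose in~\cite{Alon,LS}. Let $\nu:=1/(40r)$.

\begin{lemma}\label{lem:sample}
Let $k$ be large in terms of $r$ and $K$, and let $k':=\lceil k^{2/3}\rceil$. Let $H$ be a $c$-bounded $\gamma$-sparse $k$-system with $\sum_jc_j\le K$ and $\gamma\le1$. Then there is a $(c+k^{-\nu})$-bounded $(\gamma+k^{-\nu})$-sparse $k'$-system whose independent transversals are independent transversals of $H$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:contract}, and then delete all vertices $v$ with $w(\{v\})>\sqrt k$, together with their edges. Since $w(\emptyset,i)\le K$, each part loses at most $K\sqrt k$ vertices. Now $w(S)\le\sqrt k$ for all $S\ne\emptyset$, where $w$ is still normalised by $k$. Let $X$ consist of $k'$ uniformly random remaining vertices from each part, chosen independently for different parts. Then $X$ is dominated by $p:=k'/(k-K\sqrt k)$.

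For a non-empty set $S$ disjoint from $V_i$, consider $F(x):=\sum_e(x/k')^{e\sm S}$, summed over the edges that contain $S$ and meet $V_i$. Consider also, for each $j$, the same polynomial with $S=\emptyset$ and the sum restricted to edges of size $j$. The values $F(\one_X)$ are the quantities we must bound for the $k'$-system induced on $X$. In the two cases, $F(p)$ is at most $\gamma+O(k^{-1/2})$ and $c_j+O(k^{-1/2})$, respectively. For $R\ne\emptyset$ we have
\[
\partial_RF(p)\le2w(S\cup R)/k'\le2k^{-1/6}.
\]
By Lemma~\ref{lem:mom}, each of the required bounds fails with probability at most $\exp(-k^{\nu})$. For a given $i$, only $O(k^r)$ of the polynomials are non-zero, and they involve only $V_i$ and the parts adjacent to it. The Local Lemma completes the proof.
\end{proof}

Now let $\gamma$ in Theorem~\ref{thm:general} be very small. If $k<1/\gamma$, then a $\gamma$-sparse $k$-system has no edges, since $w(e\sm V_i,i)\ge1/k$ for an edge $e$ meeting $V_i$. Otherwise, apply Lemma~\ref{lem:sample} repeatedly until the part size falls below $1/\gamma$. The errors at least double from one application to the next, so their sum is at most $2\gamma^{\nu}$. The final part size $k$ is at least $\gamma^{-2/3}$, and the final sparsity is at most $\gamma+2\gamma^\nu\le k^{-\nu/2}$. After a small increase of the $c_j$, fixed in advance, we see that
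\begin{center}
\emph{it suffices to prove Theorem~\ref{thm:general} when $k$ is sufficiently large and $\gamma=k^{-\nu/2}$.}
\end{center}

\subsection{The random process}

Choose $\theta\in(0,1)$ and $t^*>0$ such that $g(t):=(1-\theta)\eul^{-P(t)}$ satisfies $\int_0^{t^*}g=1$. The function $g$ is non-increasing and at most $1$. Put
\[
g_0:=g(t^*),\qquad p:=\frac1{g_0k},\qquad\eta:=\gamma^{1/(6r)},
\]
and note that $t^*/k\le p$. Let $\delta>0$ be a sufficiently small constant, and let $k$ be large in terms of~$\delta$. Constants in $O(\cdot)$ may depend on $r,c,\theta,t^*$, but not on $\delta$. We say that an event is \emph{very likely} if it fails with probability at most $\exp(-k^{\Omega(1)})$.

A set $T$ \emph{blocks} a vertex $v$ if $e-v\subseteq T$ for some edge $e\ni v$. Independently for every part $V_i$, choose a time $t_i\in[0,t^*]$ with density $g$ and a uniformly random ordering of $V_i$. We select vertices $v_i\in V_i$ in order of time, writing $T(t):=\{v_j:t_j<t\}$. Let $A_i$ be the set of vertices in $V_i$ that are not blocked by $T(t_i-\delta)$. If $|A_i|\ge g(t_i)k$, let $v_i$ be the first vertex of $A_i$, and otherwise let it be the first vertex of $V_i$. The delay $\delta$ will keep the dependencies local.

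Let $T:=T(t^*)$, which almost surely contains all the $v_i$. Given all the times and all earlier selections, we have
\begin{equation}\label{eq:dom}
\PP[v_i=v]\le\frac1{g(t_i)k}\le p\qquad\text{for every }v\in V_i .
\end{equation}
In particular, $T$ is dominated by $p$, even given the times.

Call $i$ \emph{regular} if $|A_i|\ge g(t_i)k$ and at most $\sqrt\delta k$ vertices of $A_i$ are blocked by $T(t_i)$. Let $J$ be the set of regular $i$ for which $v_i$ is blocked by $T(t_i)$, and let $T^*:=\{v_i:i\notin J\}$. We shall keep $T^*$ and choose again in the parts indexed by $J$.

The analysis uses the multilinear polynomials
\[
F_i(x):=\frac1k\sum_{v\in V_i}\sum_{e\ni v}x^{e-v},
\]
which do not involve the coordinates in $V_i$. Boundedness and sparsity show that, for a non-negative vector $x$ with all entries $O(1/k)$,
\begin{equation}\label{eq:F}
F_i(x)=O(1)\qquad\text{and}\qquad\partial_RF_i(x)=O(\gamma)\quad\text{for all }R\ne\emptyset .
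\end{equation}

\subsection{Four claims}

Fix $i$ throughout this subsection, and let $\bar x:=\one_T+p$.

\begin{claim}\label{cl:crude}
Given any values of the times, it is very likely that $F_i(\bar x)=O(1)$ and that $\partial_uF_i(\bar x)\le g_0\eta$ for all vertices $u$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:mom} and~\eqref{eq:F} to the polynomials $x\mapsto F_i(x+p)$ and $x\mapsto\partial_uF_i(x+p)$. Only $O(k^r)$ of them are non-zero.
\end{proof}

The next claim is the heart of the proof. It compares our process with independent selection at rate $1/k$.

\begin{claim}\label{cl:avail}
Condition on any value of $t_i$, and fix $t\in[0,t^*]$. It is very likely that at least $g(t)k$ vertices of $V_i$ are not blocked by $T(t)$.
\end{claim}

\begin{proof}
For weights $x_u\in[0,1]$ on the vertices outside $V_i$, let
\[
\Phi(x):=\frac1k\sum_{v\in V_i}\prod_{e\ni v}(1-x^{e-v}).
\]
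Then $\Phi(\one_{T(t)})$ is the proportion of $V_i$ that is not blocked by $T(t)$. Start with all weights equal to $t/k$. Every $x^{e-v}$ is then $o(1)$, so Jensen's inequality gives
\begin{equation}\label{eq:start}
\Phi(x)\ge\exp\big(-(1+o(1))F_i(t/k)\big)\ge\eul^{-P(t)}-o(1).
\end{equation}

We transform $x$ into $\one_{T(t)}$ in two rounds. In the first, we expose the times $t_j$ with $j\ne i$ one by one. We reset the weights on $V_j$ to $1/(g(t_j)k)$ if $t_j<t$, and to $0$ otherwise. The expected new weight is $t/k$. In the second round, we expose the selected vertices in order of time. If $j\ne i$ and $t_j<t$, we reset the weights on $V_j$ to the indicator of $v_j$.

Each step $x\to x'$ changes the weights on a single part $V_j$. On that part, the old weights are at most $p$ and the new weights sum to at most $pk$. Given the past, $\EE[x'_u]\le x_u$ for all $u$; in the second round this is~\eqref{eq:dom}. Moreover, all the weight vectors are bounded by $\bar x$.

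Consider one step. For $v\in V_i$, let $\psi_v$ be the product of $1-x^{e-v}$ over the edges at $v$ that miss $V_j$, and let $b_v(x)$ be the sum of $x^{e-v}$ over the edges at $v$ that meet $V_j$. Put
\[
\mu:=\frac1k\sum_{v\in V_i}\psi_vb_v(x),\qquad\xi:=\frac1k\sum_{v\in V_i}\psi_vb_v(x').
\]
The value $\mu$ is determined by the past. Since $b_v$ is linear in the weights on $V_j$, the conditional expectation of $\xi$ is at most $\mu$.

Let $\mathcal E$ be the very likely event that the conclusion of Claim~\ref{cl:crude} holds for $V_i$ and for all parts adjacent to it. On $\mathcal E$, every step satisfies
\[
b_v(x)\le pk\,\partial_vF_j(\bar x)\le\eta,\qquad
\xi\le\sum_{u\in V_j}x'_u\,\partial_uF_i(\bar x)\le\eta,\qquad
\mu\le\sum_{u\in V_j}\bar x_u\,\partial_uF_i(\bar x).
\]
Each part is treated at most twice, so summing the last bound over all steps gives $\sum\mu\le2rF_i(\bar x)=O(1)$. If numbers $y_e\in[0,1]$ have sum $b$, then $1-b\le\prod_e(1-y_e)\le1-b+b^2$. Using the left inequality for $x'$ and the right one for $x$, we find that on $\mathcal E$,
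\begin{equation}\label{eq:step}
\Phi(x)-\Phi(x')\le\xi-(1-\eta)\mu .
\end{equation}

It remains to compare $\sum\xi$ with $\sum\mu$. Here we do not condition on $\mathcal E$. Let $\tilde\xi:=\min(\xi,\eta)$ and $\lambda:=\eta^{-1/2}$. As $\eul^y\le1+y+y^2$ on $[0,1]$, the conditional expectation of $\eul^{\lambda\tilde\xi}$ is at most $\exp(\lambda(1+\sqrt\eta)\mu)$. Hence $\exp\big(\lambda\sum(\tilde\xi-(1+\sqrt\eta)\mu)\big)$, with the sum over the steps so far, is a supermartingale. By Markov's inequality, with probability at least $1-\exp(-\eta^{-1/4})$ we have
\[
\sum\tilde\xi\le(1+\sqrt\eta)\sum\mu+\eta^{1/4}.
\]
If this and $\mathcal E$ both hold, then $\tilde\xi=\xi$ in every step, and~\eqref{eq:step} shows that $\Phi$ drops by $o(1)$ in total. By~\eqref{eq:start}, its final value is at least $\eul^{-P(t)}-o(1)\ge g(t)$.
\end{proof}

The last two claims control the conflicts caused by the delay. Both use the polynomial
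\[
G_i(y,z):=F_i(y+z)-F_i(y),
\]
which is multilinear with non-negative coefficients. For $0\le\zeta\le1$, it follows from~\eqref{eq:F} that $G_i(p,\zeta p)\le((1+\zeta)^r-1)F_i(p)=O(\zeta)$, and that all derivatives of $G_i$ of positive order are $O(\gamma)$ at $(p,\zeta p)$.

\begin{claim}\label{cl:reg}
It is very likely that $i$ is regular.
\end{claim}

\begin{proof}
Condition on $t_i$. The bound on $|A_i|$ follows from Claim~\ref{cl:avail} with $t=t_i$. Let $T_1:=T(t_i-\delta)$ and $T_2:=T(t_i)\sm T_1$. At most $k\,G_i(\one_{T_1},\one_{T_2})$ vertices of $A_i$ are blocked by $T(t_i)$. The other times lie in $[t_i-\delta,t_i)$ independently, each with probability at most $\delta$. Together with~\eqref{eq:dom}, this shows that $(T_1,T_2)$, viewed as a subset of two copies of the vertex set, is dominated by $(p,\delta p)$. By Lemma~\ref{lem:mom}, it is very likely that $G_i(\one_{T_1},\one_{T_2})=O(\delta)\le\sqrt\delta$.
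\end{proof}

\begin{claim}\label{cl:left}
Let $V_J:=\bigcup_{j\in J}V_j$. It is very likely that $G_i(\one_{T^*},p\one_{V_J})=O(\sqrt\delta)$.
\end{claim}

\begin{proof}
Whether $j$ is regular is decided by the times and the earlier selections. Given these, $\PP[j\in J]\le\zeta:=\sqrt\delta/g_0$. Also, $T^*$ misses $V_j$ when $j\in J$. Exposing the selections in order of time, we see that $(T^*,J)$ is dominated by $(p,\zeta)$.

In $G_i(y,z)$, substitute $z_u=pf_j$ for all $j$ and all $u\in V_j$. The result is multilinear in the variables $y_u$ and $f_j$, because an edge meets each part at most once. Its value at $(p,\zeta)$ is $O(\sqrt\delta)$. Its derivatives there are $O(\gamma)$, since $\partial/\partial f_j=p\sum_{u\in V_j}\partial/\partial z_u$ and $pk=O(1)$. Now apply Lemma~\ref{lem:mom}.
\end{proof}

\subsection{Completing the transversal}

Let $B_i$ be the event that $i$ is not regular, or fewer than $g_0k$ vertices of $V_i$ are unblocked by $T$, or the bound in Claim~\ref{cl:left} fails. By Claims~\ref{cl:avail}--\ref{cl:left}, $\PP[B_i]\le\exp(-k^{\Omega(1)})$.

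To determine $v_j$, we need the time and ordering of $V_j$, the times of the adjacent parts, and the selections in those adjacent parts whose time is less than $t_j-\delta$. This recursion has depth at most $t^*/\delta$. Consequently, $B_i$ is determined by the times and orderings of the parts within distance $O(1/\delta)$ of $V_i$ in the adjacency graph. The events $B_i$ thus have a dependency graph of maximum degree $k^{O(1/\delta)}$. By the Local Lemma, we can fix an outcome with distinct times in which none of them occurs.

The set $T^*$ is independent. Indeed, if it contained an edge, then the latest vertex $v_i$ of this edge would be blocked by $T(t_i)$, and as $i$ is regular we would have $i\in J$.

For each $j\in J$ independently, add to $T^*$ a uniformly random vertex of $V_j$ that is not blocked by $T$. Any given vertex is added with probability at most $p$. Let $E_e$ be the event that the resulting transversal contains the edge $e$. This event is impossible unless $e$ has at least two vertices in $V_J$. Hence, for every $i\in J$,
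\[
\sum_{e\cap V_i\ne\emptyset}\PP[E_e]\le pk\,G_i(\one_{T^*},p\one_{V_J})=O(\sqrt\delta)\le\frac1{8r}.
\]
Each $E_e$ depends on at most $r$ of the new choices. A final application of the Local Lemma yields an independent transversal. This proves Theorem~\ref{thm:general}, and with it Theorems~\ref{thm:avg} and~\ref{thm:col}.\qed

\section{Upper bound constructions}\label{sec:upper}

To show that $f(k,r,s)<n$, it suffices to find a partite $r$-graph without an independent transversal which has $n$ parts of size at least $k$, and in which every $r$ parts span a matching of at most $s$ edges. We can then delete vertices, and add edges and parts as needed.

Glock and Sudakov~\cite{GS} take each part to be a subset of a ground set $\Omega$, and forbid choosing the same element $r$ times. They need every $r$ of the subsets to share at most $s$ elements. For $s=1$, hyperplanes in $r$-dimensional projective space almost work, but dependent $r$-tuples share many points. If we delete the edges on these tuples, then independent transversals may appear. Our main observation is that such transversals are extremely rare. We can destroy all of them by randomly merging the vertices of each part into groups of bounded size.

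This proves Conjecture~\ref{conj}, with a constant of about $r$. To reach $r/\eul$, we also twist the edges by suitable permutations of $\Omega$. We describe the twists first.

\subsection{Templates}

Let a group $\mathcal G$ act on a finite set $\Omega$, and let $M\in\mathbb N$. A \emph{pattern} is a vector $\pat=(m_1,\dots,m_M)$ of non-negative integers with sum $r$. An \emph{$(M,\alpha)$-template} consists of elements $\sigma_{\pat,\tau}\in\mathcal G$, one for each pattern $\pat$ and each $\tau\in[M]$, with the following property. Whenever functions $\mu_1,\dots,\mu_M\colon\Omega\to\mathbb Z_{\ge0}$ all have average at least $\alpha/M$, there are a pattern $\pat$ and an element $\omega\in\Omega$ such that
\begin{equation}\label{eq:template}
\mu_\tau(\sigma_{\pat,\tau}\,\omega)\ge m_\tau\qquad\text{for all }\tau\in[M].
\end{equation}
The identity alone is a $(1,r)$-template. This trivial template is enough for Conjecture~\ref{conj}.

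We call an action \emph{standard} if it is that of $\mathrm{Sym}(N)$ on $[N]$, or that of $\mathrm{SL}_{r+1}(\mathbb F_q)\times\mathrm{Sym}(s)$ on $\mathrm{PG}(r,q)\times[s]$. Here $\mathrm{PG}(r,q)$ is the point set of the $r$-dimensional projective space over $\mathbb F_q$. We use the uniform expansion of these groups, in its usual spectral form.

\begin{theorem}[Kassabov~\cite{Kas1,Kas2}, see also~\cite{KLN}]\label{thm:exp}
There are absolute constants $d_0$ and $\lambda_0<1$ such that each of the groups $\mathrm{SL}_n(\mathbb F_q)$ with $n\ge3$, and each of the groups $\mathrm{Sym}(n)$, has a symmetric generating multiset of size at most $d_0$ for which all non-trivial normalised eigenvalues of the Cayley graph have absolute value at most $\lambda_0$.
\end{theorem}

\begin{lemma}\label{lem:template}
For every sufficiently large $r$ there is $\alpha=r/\eul+O(\log r)$ such that every standard action has an $(r^3,\alpha)$-template.
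\end{lemma}

\begin{proof}
All implicit constants in this proof are absolute. For $\sigma_1,\dots,\sigma_d\in\mathcal G$, consider the averaging operator $(Q\mu)(\omega):=\frac1d\sum_{x=1}^d\mu(\sigma_x\omega)$. For a transitive action of a group in Theorem~\ref{thm:exp}, the given multiset yields an operator of norm at most $\lambda_0$ on the functions of mean zero. The same bound holds for the product of two such actions, if we take all pairs of generators. Now take all words of a suitable length $O(\log r)$. For every standard action, this gives $\sigma_1,\dots,\sigma_d$ with $d\le r^b$, where $b$ is an absolute integer, such that
\begin{equation}\label{eq:var}
\mathrm{Var}(Q\mu)\le r^{-12}\,\mathrm{Var}(\mu)\qquad\text{for all }\mu\colon\Omega\to\mathbb R .
\end{equation}
Put $M:=r^3$, $a_0:=b+5$, $\beta:=1+(r!\,r^{a_0})^{1/r}$ and $\alpha:=\beta+1$. Then $\alpha=r/\eul+O(\log r)$, and in particular $\alpha\le r$. We first solve a problem of bounded size.

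\begin{claim}\label{cl:gadget}
There are indices $x(\pat,\tau)\in[d]$ with the following property. Whenever functions $\phi_1,\dots,\phi_M\colon[d]\to\{0,\dots,r-1\}$ all have average at least $\beta/M$, some pattern $\pat$ satisfies $\phi_\tau(x(\pat,\tau))\ge m_\tau$ for all $\tau$.
\end{claim}

\begin{proof}[Proof of claim]
Choose the indices independently and uniformly. Fix $\phi_1,\dots,\phi_M$, and let $p_{\tau,j}$ be the proportion of $x\in[d]$ with $\phi_\tau(x)\ge j$. The probability that no pattern works is at most $\eul^{-Z}$, where $Z:=\sum_{\pat}\prod_\tau p_{\tau,m_\tau}$. There are at most $r^{Md}$ choices for the functions, so it suffices to show that $Z>Md\log r$.

We have $p_{\tau,0}=1$ and $\sum_{j=1}^{r-1}p_{\tau,j}\ge\beta/M$. Scaling down the numbers $p_{\tau,j}$ with $j\ge1$ can only decrease $Z$, so we may assume that equality holds for each $\tau$. For $1\le j\le r-1$, let
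\[
u_j:=\max\Big(0,\ \sum_\tau p_{\tau,j}-\frac{r\beta}M\Big),\qquad\text{so that}\qquad u:=\sum_ju_j\ge\beta-\frac{r^2\beta}M\ge(r!\,r^{a_0})^{1/r}.
\]
The sequence $u_j$ is non-increasing. List the non-zero entries of a pattern in all possible orders. Summing over one index $\tau$ at a time, with at most $r$ values excluded each time, we get
\[
Z\ge\sum_{a=1}^r\frac1{a!}\sum_{j_1+\dots+j_a=r}\ \sum_{\tau_1,\dots,\tau_a\text{ distinct}}p_{\tau_1,j_1}\cdots p_{\tau_a,j_a}\ge\sum_{a=1}^r\frac{u^a}{a!}\,\PP[S_a=r].
\]
Here $j_1,\dots,j_a\in[r-1]$, and $S_a$ is the sum of $a$ independent copies of a random variable $Y$ with $\PP[Y=j]=u_j/u$.

By monotonicity, $\PP[Y=j]\ge\PP[Y\ge j]/r$ for all $j\ge1$. Considering the step at which the walk first reaches or passes $r$, we see that from any position below $r$ it visits $r$ with probability at least $1/r$. Monotonicity also gives $\PP[Y\le(r-1)/a_0]\ge1/(2a_0)$, and hence $\PP[S_{a_0}<r]\ge(2a_0)^{-a_0}$. Therefore $\sum_{a=a_0}^r\PP[S_a=r]=\Omega(1/r)$.

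Finally, the sequence $u^a/a!$ is log-concave, and $u\ge r/\eul$. For $a_0\le a\le r$ it is thus at least $\min(u^{a_0}/a_0!,\,u^r/r!)=\Omega(r^{a_0})$. Altogether $Z=\Omega(r^{b+4})$, which exceeds $Md\log r$ for large~$r$.
\end{proof}

Set $\sigma_{\pat,\tau}:=\sigma_{x(\pat,\tau)}$, and let $\mu_1,\dots,\mu_M$ have averages at least $\alpha/M$. If some $\mu_\tau$ takes a value of at least $r$, then~\eqref{eq:template} can be satisfied with the pattern that has $m_\tau=r$. Otherwise $\mathrm{Var}(\mu_\tau)\le r^2$ for all $\tau$. By~\eqref{eq:var} and Chebyshev's inequality, the proportion of $\omega$ with $(Q\mu_\tau)(\omega)<\beta/M$ is then at most $r^{-10}M^2<1/M$. So some $\omega$ satisfies $(Q\mu_\tau)(\omega)\ge\beta/M$ for all $\tau$. Claim~\ref{cl:gadget}, applied to $\phi_\tau(x):=\mu_\tau(\sigma_x\omega)$, gives~\eqref{eq:template}.
\end{proof}

\subsection{From templates to hypergraphs}

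\begin{lemma}\label{lem:build}
Fix $r\ge2$, $M\in\mathbb N$ and $0<\alpha\le r$, and suppose that every standard action has an $(M,\alpha)$-template. Let $\ell:=2r(r+1)M$. Then, uniformly for $1\le s\le k$,
\[
f(k,r,s)\le(1+o_k(1))\,(\alpha+1)\,\ell^{1/(r-1)}\,(k^r/s)^{1/(r-1)} .
\]
\end{lemma}

This implies the upper bound in Theorem~\ref{thm:main}. For large $r$ we use Lemma~\ref{lem:template}, noting that $\ell^{1/(r-1)}=1+O((\log r)/r)$. For the finitely many other $r$ we use the $(1,r)$-template and adjust~$C$.

\begin{proof}
Implicit constants may now depend on $r$ and $M$. We first define an $r$-graph $H$ from a template on $\Omega$ and sets $W_1,\dots,W_n\subseteq\Omega$, where $M$ divides $n$. Give each $i\in[n]$ a \emph{type} $\tau(i)\in[M]$, using each type $n/M$ times. The $i$th part of $H$ consists of the pairs $(i,\omega)$ with $\omega\in W_i$, which we call \emph{flags} of type $\tau(i)$. For an $r$-set $I\subseteq[n]$, let $\pat$ be the pattern that counts its types, and write $\sigma_{I,i}:=\sigma_{\pat,\tau(i)}$. The edges on the parts indexed by $I$ are
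\[
\{(i,\sigma_{I,i}\,\omega):i\in I\}\qquad\text{for }\omega\in\bigcap_{i\in I}\sigma_{I,i}^{-1}W_i .
\]
They form a matching. Given a set of flags, let $\mu_\tau(\omega)$ count its flags $(i,\omega)$ of type $\tau$. If~\eqref{eq:template} holds, then the set contains an edge. Thus
\begin{equation}\label{eq:edge}
\text{\emph{every set with at least $\alpha|\Omega|/M$ flags of each type contains an edge of $H$.}}
\end{equation}

\medskip\noindent\textbf{Case 1: $s>\sqrt k$.}
Here random sets suffice, as in~\cite{GS}. Let $\eps:=1/r$ and $N:=\lceil(1+\eps)(k^r/s)^{1/(r-1)}\rceil$, and put $\Omega:=[N]$ and $n:=M\lceil\alpha N/M\rceil$. Include each element in each $W_i$ independently with probability $(1+\eps/3)k/N\le1$. Each intersection $\bigcap_{i\in I}\sigma_{I,i}^{-1}W_i$ has a binomially distributed size, with mean at most $s(1+\eps/3)^r/(1+\eps)^{r-1}=(1-\Omega(1))s$. Since $n$ is polynomial in $k$, Chernoff's bound shows that with high probability all these intersections have size at most $s$, and all $W_i$ have size at least $k$. By~\eqref{eq:edge} there is no independent transversal. Hence $f(k,r,s)<n\le(\alpha+1+o(1))(k^r/s)^{1/(r-1)}$.

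\medskip\noindent\textbf{Case 2: $s\le\sqrt k$.}
Let $q$ be the least prime with $q^{r-1}\ge\ell\lceil k/s\rceil$. The prime number theorem gives $q^{r-1}=(1+o(1))\ell k/s$. Also, $k\le(k/s)^2\le q^{2r-2}$. Let $\Omega:=\mathrm{PG}(r,q)\times[s]$ and
\[
n:=M\Big\lceil\frac{(\alpha+1)|\Omega|}{\ell M}\Big\rceil=(1+o(1))\frac{(\alpha+1)sq^r}\ell=(1+o(1))(\alpha+1)\,\ell^{1/(r-1)}(k^r/s)^{1/(r-1)}.
\]
There are $|\Omega|/s$ hyperplanes, and $n\le|\Omega|$. So we can choose hyperplanes $\Pi_1,\dots,\Pi_n$, using each at most $s$ times. Define $H$ with $W_i:=\Pi_i\times[s]$. We say that the flag $(i,(x,j))$ lies \emph{over} the point~$x$.

Let $\Sigma$ be the set of group elements in the template, so that $|\Sigma|=O(1)$. Call a set of $t\le r$ flags \emph{degenerate} if it can be written as
\[
\{(i_1,\sigma_1\omega),\dots,(i_t,\sigma_t\omega)\},\qquad\omega\in\Omega,\quad\sigma_1,\dots,\sigma_t\in\Sigma,
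\]
in such a way that the linear forms defining $\sigma_1^{-1}\Pi_{i_1},\dots,\sigma_t^{-1}\Pi_{i_t}$ are linearly dependent. Let $H_0$ consist of the edges of $H$ that are not degenerate. If the parts indexed by $I$ span an edge of $H_0$, then the $r$ hyperplanes $\sigma_{I,i}^{-1}\Pi_i$ meet in a single point. These parts therefore span at most $s$ edges, and in each part the flags used lie over a single point.

We now merge flags. Each $\Pi_i$ contains $\ell$ disjoint sets of $\lceil k/s\rceil$ points. Over each of these sets, pick $k$ flags of the $i$th part, and call them a \emph{cell}. Number the flags of every cell from $1$ to $k$ uniformly at random, independently for all $\ell n$ cells. Define a partite $r$-graph $H_1$ whose $i$th part has $k$ vertices, where the $a$th vertex is the set of the $\ell$ flags of that part with number $a$. A set of $r$ vertices from distinct parts is an edge of $H_1$ if their union contains an edge of $H_0$.

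The flags in a vertex lie over distinct points, so every $r$ parts of $H_1$ span a matching of at most $s$ edges. It remains to show that, with positive probability, $H_1$ has no independent transversal.

Call a set $A$ of flags \emph{good} if it contains neither a degenerate set nor an edge of $H_0$. Note that a good set contains no edge of $H$. Let $B(A)$ be the set of flags whose addition to $A$ creates a degenerate set.

\begin{claim}\label{cl:rare}
If $A$ is good, then $|B(A)|=O(nk/q)$.
\end{claim}

\begin{proof}[Proof of claim]
Any $r$ flags of the same type with the same second coordinate form an edge of $H$. So $A$ has at most $(r-1)M$ flags with any given second coordinate.

A flag in $B(A)$ has the form $(i,\sigma\omega)$, and it forms a degenerate set with some flags $(i_1,\sigma_1\omega),\dots,(i_t,\sigma_t\omega)\in A$, where $t\le r-1$. There are $O(sq^r)$ choices for $\omega$, and then $O(1)$ choices for the group elements and for the flags in $A$. The forms of the hyperplanes $\sigma_j^{-1}\Pi_{i_j}$ are independent, because $A$ is good. Hence the form of $\sigma^{-1}\Pi_i$ lies in their span. This leaves $O(q^{r-2})$ choices for $\Pi_i$, and at most $s$ choices of $i$ for each. In total, $|B(A)|=O(s^2q^{2r-2})$, whereas $nk=\Theta(s^2q^{2r-1})$.
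\end{proof}

Fix one of the $k^n$ ways to pick a number from $[k]$ for each part, and let $U$ be the union of the corresponding vertices of $H_1$. Then $U$ consists of independent uniformly random flags, one from each cell. It has $\ell n/M\ge(\alpha+1)|\Omega|/M$ flags of each type.

Suppose that this transversal is independent, so that $U$ contains no edge of $H_0$. Let $A$ be a maximal subset of $U$ containing no degenerate set. Then $A$ is good and $U\sm A\subseteq B(A)$. By~\eqref{eq:edge}, there is a type of which $A$ has fewer than $\alpha|\Omega|/M$ flags. It follows that
\[
|U\sm A|\ge\frac{\ell n}{M(\alpha+1)}\ge2rn .
\]

To bound the probability of this, fix the set $\mathcal C$ of cells that meet $U\sm A$. There are at most $2^{\ell n}$ possibilities, and $|\mathcal C|\ge2rn$. Expose the flags of $U$ in the other cells, which determines $A$. If $A$ is good, then by the AM--GM inequality and Claim~\ref{cl:rare}, the probability that all remaining flags lie in $B(A)$ is
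\[
\prod_{C\in\mathcal C}\frac{|B(A)\cap C|}k\le\Big(\frac{|B(A)|}{k|\mathcal C|}\Big)^{|\mathcal C|}\le\big(O(1/q)\big)^{2rn}.
\]
The expected number of independent transversals of $H_1$ is therefore at most $\big(k\cdot2^\ell\cdot O(q^{-2r})\big)^n$. Since $k\le q^{2r-2}$, this is less than $1$ for large $k$. Hence $f(k,r,s)<n$.
\end{proof}

\section{Random hypergraphs}

Theorem~\ref{thm:random} follows from a second moment calculation, similar to that of Xu and Li~\cite{XL} for random constraint satisfaction problems with large domains.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $X$ count the independent transversals, and put $\rho:=s/k^r\le1/k$ and $N:=\binom nr$. Then $\EE X=k^n(1-\rho)^N$, which is $o(1)$ for $n\ge(1+\eps)n^*$. By monotonicity, it remains to show that $\EE X^2\le(1+o(1))(\EE X)^2$ for $n=\lfloor(1-\eps)n^*\rfloor$.

Two independent uniformly random transversals agree in $J\sim\mathrm{Bin}(n,1/k)$ parts. Write $x:=J/n$. Given the transversals and a set $I$ of $r$ parts, let $\pi_I$ be the probability that both restrictions to $I$ are edges. Then $\pi_I=\rho$ if the restrictions coincide. Otherwise
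\[
\pi_I\le\rho\,\frac{s-1}{(k-1)^r}\le\rho^2-\rho k^{-r}+O(\rho^2/k).
\]
Neither restriction is an edge with probability $(1-\rho)^2+\pi_I-\rho^2$. As $\binom Jr\le Nx^r$ and $\rho^2N/k=O((\log k)^2/k)$, we obtain
\[
\frac{\EE X^2}{(\EE X)^2}\le(1+o(1))\,\EE\exp\big(\Lambda n(x^r-k^{-r})\big),\qquad\Lambda:=\frac{\rho N}{n(1-\rho)^2}\le(1-\eps/2)\log k .
\]

If $x\le k^{-2/3}$, then the exponent is at most $\max(W,0)$, where $W:=\lambda(J-n/k)$ and $\lambda:=rk^{-2/3}\log k$. Since $n=O(k^2\log k)$, we have $\EE\,\eul^{2W}\le\exp(O(\lambda^2n/k))=1+o(1)$. Together with $\EE\,\eul^W\ge1$, this gives $\EE(\eul^W-1)^2=o(1)$. So this range contributes at most $1+o(1)$.

If $x=j/n>k^{-2/3}$, we use $\PP[J=j]\le(\eul/(xk))^j$. The contribution of $j$ is at most $\big(\eul k^{(1-\eps/2)x-1}/x\big)^j$. The base is a log-convex function of $x$ which is $o(1)$ at $x=k^{-2/3}$ and at $x=1$. These contributions therefore sum to $o(1)$.
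\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item Theorem~\ref{thm:main} determines $f(k,r,s)$ up to a factor $1+O((\log r)/r)$. For fixed $r\ge3$ we have not found the exact constant. We also do not know whether the ratio in the theorem converges, or whether it behaves in the same way for $s=1$ and for large $s$.

\item The constant $\kappa_r$ in Theorem~\ref{thm:avg} is optimal for $r=2$. Our constructions show that it is always optimal up to a factor $1+O((\log r)/r)$, but its exact value for $r\ge3$ is open. The same question for Theorem~\ref{thm:col} is tied to Tur\'an's problem for complete hypergraphs, since an $r$-graph with $ak+1$ vertices and independence number $a$ is not $k$-colourable.

\item In Section~\ref{sec:upper} we did not need a $K_{r,s+1}$-free incidence graph. It was enough that the exceptional $r$-tuples are polynomially rare. It would be interesting to know whether random merging can replace norm graphs in other constructions.
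\end{itemize}

\end{document}
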